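\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Ksolv}{K^{\mathrm{solv}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\res}{\operatorname{res}}

\title[PCF polynomials over solvable closures]{Postcritically finite polynomials over solvable closures of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Abel--Ruffini theorem for post-critically finite polynomials. For each $d\geq 3$ there is a hypersurface in the space of monic centred polynomials of degree $d$ outside of which only finitely many post-critically finite polynomials can be written in radicals over any given number field.
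\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A complex polynomial is called \emph{post-critically finite (PCF)} when all of its critical points are preperiodic. Written in the monic centred form $z^d+a_{d-2}z^{d-2}+\cdots+a_0$, the PCF polynomials of degree $d$ make up a Zariski dense set of algebraic points in $\Aff^{d-1}$, and one would like to know which number fields these points generate. By a theorem of Ingram~\cite{Ingram} they have bounded height, so only finitely many have any given algebraic degree. Ingram and Mello~\cite{IM} recently proved that only finitely many are defined over the cyclotomic closure of a number field $K$, and Zhang~\cite{Zhang} independently obtained the same conclusion over the maximal abelian extension of $K$.

PCF maps are often compared with elliptic curves with complex multiplication~\cite{BD}. The $j$-invariant of any such curve lies in an abelian extension of a quadratic field, and so can be written in radicals. Our main result says that here the analogy fails. We write $\Ksolv$ for the maximal solvable extension of $K$, the field of all numbers that can be obtained from $K$ by field operations and radicals, nested to any depth.

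\begin{theorem}\label{thm:main}
For each $d\geq 3$ there is a hypersurface $Z\subseteq \Aff^{d-1}$, defined over $\QQ$, with the following property. For every number field $K$, only finitely many monic centred PCF polynomials of degree $d$ outside $Z$ have coefficients in $\Ksolv$.
\end{theorem}

Putting a polynomial into monic centred form requires only one radical. It therefore follows that the PCF polynomials with coefficients in $\Ksolv$, monic or not, are never Zariski dense in the moduli space of polynomials of degree $d\geq 3$. It also follows that any curve in $\Aff^{d-1}$ with no component in $Z$ carries only finitely many of them.

We deduce Theorem~\ref{thm:main} from a lower bound on ramification. Let $\QQ(f)$ be the field generated by the coefficients of $f$. By the \emph{tame index} of a prime $p$ in a Galois number field we mean the prime-to-$p$ part of its ramification index.

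\begin{theorem}\label{thm:ram}
Let $d\geq 3$, and let $p$ be a prime with $d/2<p<d$. There are a hypersurface $Z\subseteq\Aff^{d-1}$ over $\QQ$ and an $\varepsilon>0$ such that the following holds for all but finitely many monic centred PCF polynomials $f\in\Qbar[z]$ of degree $d$ outside $Z$. If $D=[\QQ(f):\QQ]$, then the tame index of $p$ in the Galois closure of $\QQ(f)$ is at least $D^{\varepsilon\log D}$.
\end{theorem}

The Galois group of $\QQ(f)$ thus contains an element whose order exceeds any fixed power of $D$, which is impossible in a solvable transitive group of degree $D$. We will see that in fact, for every $m$, all but finitely many of these groups have the alternating group $A_m$ as a subquotient.

To our knowledge, the earlier finiteness results over infinite extensions concern abelian, totally real, or CM fields. Besides~\cite{IM, Zhang}, there are the classifications of PCF polynomials $z^d+c$ over totally real fields by Noytaptim and Petsche~\cite{NP}, and over CM fields by Sano~\cite{Sano}. The argument of~\cite{IM} rests on writing cyclotomic integers as short sums of roots of unity. That of~\cite{Zhang}, which builds on~\cite{JSX}, rests on Frobenius and inertia elements being central. Neither tool is available over $\Ksolv$. On the other hand, our theorems say nothing about $d=2$, or about the polynomials on $Z$, and so they do not contain those results. We expect that Theorem~\ref{thm:main} holds without any exceptional hypersurface, but we cannot prove this.

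The idea behind Theorem~\ref{thm:ram} is to find pairs of Galois conjugates of $f$ whose $p$-adic distance has a large denominator in its exponent, and then to read off ramification, as Coleman~\cite{Coleman} did from Newton polygons. The model is the equation
\begin{equation}\label{eq:model}z^{p^j}=b+\epsilon z,\end{equation}
whose roots in characteristic $p$ differ by $(p^j-1)$th roots of $\epsilon$. We construct one PCF polynomial $F$ over $\Qbar_p$ which resembles $z^p$ near the unit disc, and whose critical points all land on a $p$-adically repelling fixed point. We then perturb $F$ so that one critical orbit arrives at a point $z$ just outside the unit disc, stays nearby for $j$ iterations, and then passes very close to the critical point from which it started. This second passage brings $z$ into the equations a second time, as on the right side of~\eqref{eq:model}. The outcome is a pair of open sets of parameters, which we call tubes, separated by a distance that involves the denominator $p^e-1$ for some $e=j+O(1)$. If the conjugates of $f$ visit these tubes for all $j$ up to a small multiple of $\log D$, then the least common multiple of the denominators has the size claimed in the theorem.

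Two things stand in the way. First, although generic sequences of PCF polynomials equidistribute at every place~\cite{FG, Yuan}, that statement is qualitative, whereas we need to reach tubes whose complexity grows with $D$. Second, the conjugates of $f$ may all lie on a subvariety of small degree, for instance one defined by a critical orbit relation, and this subvariety may miss the tubes altogether. We handle the first point with a form of Runge's method which applies on every subvariety, with polynomial dependence on the degree. We handle the second by building tubes for every critical point, in such a way that a subvariety of positive dimension passing near $F$ cannot avoid one of each kind. The proof is then a descent through the dimensions $d-1, d-2, \ldots, 0$, and $Z$ accounts for the PCF polynomials which have no conjugate near $F$.

The local construction owes something to several sources. Polynomials with a disc of degree $p$ and a separate repelling fixed point appear in Benedetto's construction of wandering domains~\cite{Benedetto}, and the $p$-adic Mandelbrot set for $d/2<p<d$ was studied by Anderson~\cite{Anderson}. Our rescaling near $F$ is modelled on that of McMullen~\cite{McMullen}, which Rivera-Letelier~\cite{RL} adapted to the $p$-adic setting.

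\section{Affinoids, groups, and common multiples}

This section collects the background that we need. Throughout, we fix $d\geq 3$ and a prime $p$ with $d/2<p<d$, which exists by Bertrand's postulate. We set $N=d-1$ and $q=d-p$, and note that $p$ is the only multiple of $p$ between $1$ and $d$. We regard $\Qbar$ as a subfield of $\CC_p$, and $|\cdot|$ denotes the absolute value with $|p|=1/p$, or the associated maximum norm. We write $\DD(a,r)$ for a closed disc in $\CC_p$.

If $W$ is a reduced affinoid space over $\CC_p$, its \emph{reduction} $\widetilde W$ is the affine variety over $\overline{\FF}_p$ whose coordinate ring consists of the functions of supremum norm at most $1$, modulo those of norm less than $1$. The following facts can be found in~\cite[\S\S 5.1.3, 6.2, 6.3, 7.1.5]{BGR}.

\begin{lemma}\label{lem:affinoid}
If $W$ has pure dimension $r$, then so does $\widetilde W$, and the map $W\to\widetilde W$ is surjective. A morphism of reduced affinoids is finite if and only if its reduction is finite. An analytic map from a polydisc to $\DD(0,\rho)^N$ which differs from an isomorphism by less than $\rho$ at every point is itself an isomorphism.
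\end{lemma}

Babai, Cameron, and P\'alfy~\cite{BCP} showed that for each $m$ there is a $b(m)$ such that a primitive permutation group of degree $n$ with no subquotient isomorphic to $A_m$ has order at most $n^{b(m)}$. For solvable groups this is due to P\'alfy~\cite{Palfy} and Wolf~\cite{Wolf}.

\begin{lemma}\label{lem:group}
A transitive permutation group $G$ of degree $D$ with no subquotient isomorphic to $A_m$ has exponent at most $D^{b(m)}$.
\end{lemma}

\begin{proof}
A maximal chain of subgroups from a point stabilizer to $G$ embeds $G$ in an iterated wreath product of primitive groups $G_i$. These are subquotients of $G$, and the product of their degrees is $D$. The exponent of the wreath product divides $\prod \# G_i\leq D^{b(m)}$.
\end{proof}

\begin{lemma}\label{lem:lcm}
There is an $\varepsilon_0>0$ such that for every sufficiently large finite set $\mathcal N$ of positive integers,
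\[\log\operatorname{lcm}\{p^n-1:n\in\mathcal N\}\geq \varepsilon_0(\#\mathcal N)^2.\]
\end{lemma}

\begin{proof}
Let $\Phi_n$ be the $n$th cyclotomic polynomial. The exponent of a prime $\ell\neq p$ in $\Phi_n(p)$ is the number of $k\geq 1$ such that $p$ has order $n$ modulo $\ell^k$, and so $\prod_{n\in\mathcal N}\Phi_n(p)$ divides the least common multiple. We have
\[\Phi_n(p)\geq p^{\varphi(n)}\prod_{k\geq 1}(1-p^{-k})\geq p^{\varphi(n)}/4.\]
Only $O(x)$ integers $n$ satisfy $\varphi(n)\leq x$ (see~\cite{Bateman}), so at least half of the $n\in\mathcal N$ have $\varphi(n)\gg\#\mathcal N$.
\end{proof}

\section{Adelic bounds and Runge's method}

It is convenient to mark the critical points. For $c=(c_1,\ldots,c_N)\in\Aff^N$ let
\[g_c(z)=\int_0^z(t-c_1)\cdots(t-c_N)\,dt,\]
and call $c\in\Qbar^N$ a \emph{PCF point} if $g_c$ is PCF. Note that $g_c^n(c_i)\in\QQ[c]$ has degree at most $d^n$. The \emph{house} of an algebraic number is the largest modulus of its complex conjugates.

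\begin{lemma}\label{lem:house}
There is an integer $B\geq 2$, depending only on $d$, such that $Bg_c^n(c_i)$ is an algebraic integer of house at most $B^2$ for every PCF point $c$, every $i$, and every $n\geq 0$.
\end{lemma}

\begin{proof}
We argue as in~\cite[\S 3]{IM}. By~\cite[Lemma~2.5]{Ingram}, the $|c_i|_v$ are bounded at every place $v$ by constants which depend only on $d$ and the place of $\QQ$ below $v$, and which equal $1$ for almost all places of $\QQ$. Hence there are constants $M_v$ of the same kind such that $|z|_v>M_v$ implies $|g_c(z)|_v>|z|_v$. Every preperiodic point of $g_c$ then satisfies $|z|_v\leq M_v$ for all $v$, and any sufficiently large and divisible $B$ will do.
\end{proof}

Let $\rho\in p^\QQ$ with $\rho>1$. A \emph{cell} of radius $\rho$ and level $n$ is a set $T\subseteq\CC_p^N$ which is a closed polydisc in some affine coordinates, and which has the following two properties.
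\begin{enumerate}
\item[(C1)] For some $n_1,\ldots,n_N\leq n$, the map $c\mapsto (g_c^{n_1}(c_1),\ldots,g_c^{n_N}(c_N))$ is an analytic isomorphism from $T$ to $\DD(0,\rho)^N$.
\item[(C2)] We have $|g_c(z)-z^d/d|<|z|^d$ whenever $c\in T$ and $|z|\geq\rho$.
\end{enumerate}
The next result says that Galois orbits of PCF points which avoid a cell satisfy an extra equation of controlled degree. As always in Runge's method (see~\cite{Bombieri}), the equation comes from an analytic factorization of a polynomial which is irreducible over $\QQ$.

\begin{proposition}\label{prop:runge}
There is a constant $C=C(d,p,\rho)$ with the following property. Let $\Delta\geq 2$, and let $V\subseteq\Aff^N$ be a closed subvariety, defined and irreducible over $\QQ$, of dimension $r\geq 1$ and degree at most $\Delta$. Let $T$ be a cell of radius $\rho$ and level $n$ which meets $V$, where $d^n\leq\Delta$. Then there is a $Q\in\QQ[c]$ of degree at most $\Delta^C$ which does not vanish identically on $V$, but which vanishes at every PCF point of $V$ having no Galois conjugate in $T$.
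\end{proposition}

\begin{proof}
Let $M=d^l$ be the least power of $d$ exceeding $C_1\Delta^d$, where $C_1$ will be taken large in terms of $d$, $p$, and $\rho$. Set
\[z_i=g_c^{n_i}(c_i),\qquad w_i=Bg_c^l(z_i),\qquad E=\Delta^dM^{2r},\qquad \rho_1=(|B|\rho^M)^M.\]
For $C_1$ large we have $\log\rho_1\geq\frac12M^2\log\rho$. By (C2), there is a constant $B'$ with $|B'|=|B|$ such that
\begin{equation}\label{eq:wz}|w_i-B'z_i^M|<|B|\rho^M\quad\text{on }T.\end{equation}

We first construct a good projection. Let $W$ be an irreducible component of the affinoid $V\cap T$, so that $\dim W=r$. Choose $\varpi\in\CC_p$ with $|\varpi|=\rho$, and let $\overline W\subseteq\Aff^N(\overline\FF_p)$ be the set of reductions of the points $z(c)/\varpi$ for $c\in W$. By (C1) and Lemma~\ref{lem:affinoid}, the map $\widetilde W\to\overline W$ is finite and surjective, and $\overline W$ is closed of pure dimension $r$. It lies in the reduction of the Zariski closure of $z(V)/\varpi$, which has dimension $r$ and degree at most $\Delta^{r+1}$. Hence $\deg\overline W\leq\Delta^d$.

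We claim that there are forms $P_1,\ldots,P_r$ of degree $M$ in $N$ variables, with coefficients in $\{0,\ldots,p-1\}$, such that the $P_a(z_1^M,\ldots,z_N^M)$ have no common zero on the part of $\overline W$ at infinity. Suppose that $P_1,\ldots,P_{a-1}$ have been chosen to cut out a set of pure dimension $r-a$ there. This set has at most $E$ components. Choose a point on each, and raise its coordinates to the $M$th power. For $C_1$ large we have $p^M>ME$, and so there is a linear form over $\FF_{p^M}$ none of whose $M$ conjugates vanishes at any of the resulting points. We take $P_a$ to be a lift of the norm of this linear form to $\FF_p$, and the claim follows by induction.

Let $\pi_a=P_a(w_1,\ldots,w_N)\in\QQ[c]$, which has degree at most $M^2\Delta$. By~\eqref{eq:wz}, the map $\pi=(\pi_1,\ldots,\pi_r)$ sends $W$ into $\DD(0,\rho_1)^r$, and its reduction is given on $\overline W$ by $r$ forms of degree $M^2$ with no common zero at infinity. The resulting map $\overline W\to\Aff^r$ is therefore finite, of degree at least $M^{2r}$. So $\pi:W\to\DD(0,\rho_1)^r$ is finite, and hence surjective. In particular, the $\pi_a$ are algebraically independent on $V$. Moreover, if $\mathcal T$ is the ring of analytic functions on $\DD(0,\rho_1)^r$, then there are $M^{2r}$ monomials in $z/\varpi$ which are linearly independent over $\mathcal T$ as functions on $W$, because the corresponding statement holds for the reductions.

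Next we produce a factorization. By B\'ezout's theorem, $m_0=[\QQ(V):\QQ(\pi)]$ is at most $E$. So this extension has a primitive element $\theta=\sum t_iBc_i$ with integers $0\leq t_i\leq E^2$. Let $A\in\QQ[X_1,\ldots,X_r,Y]$ be irreducible with $A(\pi,\theta)=0$ on $V$. It has degree $m_0$ in $Y$ and, again by B\'ezout's theorem, total degree at most $E$.

Let $A_0$ be the minimal polynomial of $\theta|_W$ over the fraction field of $\mathcal T$. Since $\mathcal T$ is normal and $\pi|_W$ is finite, $A_0$ is a monic divisor of $A$ in $\mathcal T[Y]$, and its zeros in $\DD(0,\rho_1)^r\times\CC_p$ are exactly the points $(\pi(c),\theta(c))$ with $c\in W$. Every monomial in $z$ lies in $\QQ(\pi)[\theta]$, so $\deg A_0\geq M^{2r}$. The group $\Gal(\Qbar_p/\QQ_p)$ acts on the coefficients of elements of $\mathcal T[Y]$ and fixes $A$. If $A_1$ is the product of the distinct conjugates of $A_0$, then
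\[A=A_1A_2\]
in $\mathcal T[Y]$, where both factors have coefficients in $\QQ_p$, and $m_1=\deg_YA_1\geq M^{2r}$. The zeros of $A_1$ are the images of the points of a set $W'\subseteq V(\CC_p)$ which is a finite union of conjugates of $W$, and so is closed in the $p$-adic topology.

We claim that
\begin{equation}\label{eq:A2}A_2(\pi(c),\theta(c))=0\quad\text{for all }c\in V(\CC_p)\setminus W'\text{ with }|\pi(c)|\leq\rho_1.\end{equation}
Indeed, choose a non-zero $h\in\QQ[X]$ with $h(\pi)c_i\in\QQ[\pi,\theta]$ on $V$ for all $i$. If $h(\pi(c))\neq 0$, then no other point of $V$ has the same image as $c$ under $(\pi,\theta)$. So $A_1$ does not vanish at this image, and $A_2$ must. Such points are $p$-adically dense in $V(\CC_p)$, and the conditions in~\eqref{eq:A2} are open, so the claim follows by continuity.

Finally we construct $Q$. Write $\|\cdot\|_t$ for the Gauss norm with radius $t$ in each $X_a$ and radius $1$ in $Y$, and scale $A$ by a power of $p$ so that $\|A_2\|_1=1$. These norms are multiplicative, and so
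\[\|A_2\|_{\rho_1}=\frac{\|A\|_{\rho_1}}{\|A_1\|_{\rho_1}}\leq\frac{\rho_1^E\|A\|_1}{\|A_1\|_1}=\rho_1^E.\]
Let $A_3\in\ZZ_p[X,Y]$ be the sum of the terms of $A_2$ of total degree at most $2E$ in $X$, and let $s=\lfloor E\log_p\rho_1\rfloor\geq 1$. Then $A_3\equiv A_2\pmod{p^s}$, and in particular $A_3$ is non-zero modulo $p$.

Let $\mathcal L$ be the lattice of integer polynomials of degree less than $m_0$ in $Y$ and less than $4E$ in each $X_a$, which has rank $H=m_0(4E)^r$. Multiplying $A_3$ by the monomials of degree less than $m_1$ in $Y$ and less than $2E$ in each $X_a$, we obtain at least $\eta H$ elements of $\mathcal L\otimes\ZZ_p$, where $\eta=2^{-r}\Delta^{-d}$. They are linearly independent modulo $p$, so they generate a subgroup of index at most $p^{s(1-\eta)H}$ in $\mathcal L/p^s\mathcal L$. By the pigeonhole principle, there is a non-zero $Q_0\in\mathcal L$ which is a multiple of $A_3$ modulo $p^s$, and whose coefficients lie between $\pm p^{s(1-\eta)}$. Set $Q=Q_0(\pi,\theta)$. Since $\deg_YQ_0<m_0$, this does not vanish identically on $V$. Its degree is at most $4rEM^2\Delta+E$, which is bounded by a fixed power of $\Delta$.

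Let $c\in V$ be a PCF point with no conjugate in $T$, and hence none in $W'$. By Lemma~\ref{lem:house}, the numbers $\pi_a(c)$ and $\theta(c)$ are algebraic integers, of house at most $p(NB^2)^M$ and $NB^2E^2$ respectively. Applying~\eqref{eq:A2} to every conjugate of $c$ shows that $Q(c)/p^s$ is an algebraic integer. Since $E\leq M^{2r+1}$, its house is at most
\[\exp\left(C_2EM-\eta s\log p\right)\leq\exp\left(EM\left(C_2-\tfrac14\eta M\log\rho\right)\right),\]
where $C_2$ depends only on $d$. But $\eta M\geq 2^{-r}C_1$, so for $C_1$ large the house is less than $1$, and $Q(c)=0$.
\end{proof}

\section{A $p$-adic Misiurewicz polynomial}

All of our cells will lie close to the polynomial constructed in the next lemma.

\begin{lemma}\label{lem:F}
There are a polynomial $F(z)=a_1z+\cdots+a_dz^d\in\Qbar_p[z]$, with distinct critical points $\gamma_1,\ldots,\gamma_N$ and a fixed point $\beta$, and numbers $\nu<1<R$ in $p^\QQ$, with the following properties.
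\begin{enumerate}
\item\label{it:orbit} Each $\gamma_i$ is mapped to $\beta$ by some iterate of $F$. The set $\Pi$ of points $F^n(\gamma_i)$ with $n\geq 1$ has at least two elements, and contains no critical point.
\item\label{it:size} We have $1<|\gamma_i|<R=|\beta|$ and $|a_d|=R^{-q}$. The term $a_pz^p=z^p$ is strictly the largest term of $F(z)$ when $1\leq|z|<R$, and $a_dz^d$ is strictly the largest when $|z|>R$.
\item\label{it:disc} If $|x|<\min|\gamma_i|$, then $|F'(x)|=\nu$, and for $r\leq 1$ the image of $\DD(x,r)$ is $\DD(F(x),\max\{\nu r,r^p\})$.
\item\label{it:beta} The multiplier $\lambda=F'(\beta)$ has $|\lambda|=R^{p-1}$, and $F$ multiplies all distances by $|\lambda|$ on the disc $|z-\beta|<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose non-zero $\omega_0,\ldots,\omega_d\in\Qbar_p$ with $\omega_i^p=\omega_{i-1}$ and
\[(-1)^qp\,\omega_0^q=-d\,\omega_2\cdots\omega_{q+1}.\]
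This just says that a certain positive power of $\omega_d$ equals $\pm d/p$, so $R=|\omega_0|>1$. Let $x_0,\ldots,x_N$ and $t_0,\ldots,t_N$ be unknowns in the residue disc of $1$, and for $1\leq i\leq N$ set
\[\gamma_i=\omega_{i+1}x_i,\qquad\beta=\omega_0x_0,\qquad y_0=\omega_1t_0,\qquad y_i=\omega_0t_i.\]
With $\sigma_n$ the elementary symmetric functions of the $\gamma_i$, define $F$ by $F(0)=0$ and
\begin{equation}\label{eq:Fprime}F'(z)=\frac{(-1)^qp}{\sigma_q}\prod_{i=1}^N(z-\gamma_i),\end{equation}
so that $a_p=1$. The absolute values $|\gamma_i|=R^{1/p^{i+1}}$ are decreasing, and so
\[|a_n|=R^{-q}|\gamma_1\cdots\gamma_{d-n}|\quad\text{for }n\neq p.\]
These are all at most $\nu=|a_1|<R^{-q+1/2}<1$, and $|a_n|R^n<R^p=|a_d|R^d$ for $p<n<d$. This gives~\eqref{it:size}.

If $|x|<\min|\gamma_i|$, then~\eqref{eq:Fprime} shows that the Taylor coefficient of $F$ at $x$ in degree $1$ has absolute value $\nu$, and that those in the other positive degrees $n\neq p$ have absolute value at most $\nu$. The coefficient in degree $p$ is $\sum_{n\geq p}\binom np a_nx^{n-p}$, which is a unit. This gives~\eqref{it:disc}. Similarly,~\eqref{eq:Fprime} gives $|F'(\beta)|=R^{N-q}=R^{p-1}$. Since $|F|\leq R^p$ on $\DD(0,R)$, the $n$th Taylor coefficient at $\beta$ has absolute value at most $R^{p-n}$, and~\eqref{it:beta} follows.

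We now choose the $2N+2$ unknowns to solve the $2N+2$ equations
\[F(\beta)=\beta,\qquad F(y_0)=\beta,\qquad F(y_i)=y_{i-1},\qquad F^{i+1}(\gamma_i)=y_i,\]
where $1\leq i\leq N$. Divide these by $\beta^p$, $\omega_0$, $y_i^p$, and $\omega_0$ respectively. They then become power series in the $x_i-1$ and $t_i-1$ over the ring of integers $\mathcal O$ of $\QQ_p(\omega_d)$. By the estimates above, their reductions are equivalent to
\[x_0^q=x_1\cdots x_q,\qquad t_0^p=x_0,\qquad t_i^q=x_1\cdots x_q,\qquad x_i^{p^{i+1}}=t_i.\]
The point with all coordinates $1$ is a solution of the reduced system, and it is isolated. Indeed, at any solution with non-zero coordinates, $x=x_1\cdots x_q$ satisfies $x_i^{qp^{i+1}}=x$ for all $i\geq 1$. Hence $x^{qp^{q+1}}=x^{1+p+\cdots+p^{q-1}}$, which leaves finitely many possibilities. The quotient of the power series ring by our equations is therefore a non-zero finite $\mathcal O$-algebra. It has dimension at least $1$ by Krull's theorem, so it has a point over $\Qbar_p$, and this is the required solution.

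The point $\gamma_i$ now reaches $\beta$ for the first time after $2i+2$ iterations, and $\Pi$ contains $y_0\neq\beta$. If $F^n(\gamma_i)=\gamma_l$, then comparing absolute values gives $n=i-l$, while comparing the times taken to reach $\beta$ gives $n=2(i-l)$. So $n=0$, proving~\eqref{it:orbit}.
\end{proof}

Choose $\mu$ with $\mu^{d-1}=da_d$, and let
\[F_c(z)=\mu^{-1}g_c(\mu z).\]
The critical points of $F_c$ are the $c_i/\mu$, and $F=F_{c^0}$ for $c^0=(\mu\gamma_1,\ldots,\mu\gamma_N)$. For $c$ near $c^0$, let $\beta(c)$ be the analytic continuation of the fixed point $\beta$. Fix $m$ with $F^m(\gamma_i)=\beta$ for all $i$, and write
\begin{equation}\label{eq:ell}F_c^m(c_i/\mu)-\beta(c)=\ell_i(c)+O(|c-c^0|^2),\end{equation}
where $\ell_i$ is a linear form in $c-c^0$.

The next lemma is a case of the well-known transversality theorem at Misiurewicz parameters~\cite{vS}. We include the short proof by Thurston's contraction principle, in the manner of Buff and Epstein~\cite{BE}.

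\begin{lemma}\label{lem:trans}
The forms $\ell_1,\ldots,\ell_N$ are linearly independent.
\end{lemma}

\begin{proof}
The claim is algebraic, so in this proof we identify $\Qbar_p$ with $\CC$. Let $\dot F$ be the derivative of $F_c$ at $c^0$ along a vector annihilated by every $\ell_i$. Then $\deg\dot F<d$ and $\dot F(0)=0$, and since the $\gamma_i$ are distinct it is enough to show that $\dot F=0$.

As $\lambda\neq 1$ and $F'$ does not vanish on $\Pi$, there is a unique function $\xi:\Pi\to\CC$ with
\begin{equation}\label{eq:xi}\dot F(x)=\xi(F(x))-F'(x)\xi(x)\quad\text{for }x\in\Pi.\end{equation}
Here $\xi(\beta)$ is the velocity of $\beta(c)$. The velocities of the points in a critical orbit obey the same recursion, so our hypothesis says that $\dot F(\gamma_i)=\xi(F(\gamma_i))$ for all $i$.

Let $\mathcal Q$ be the finite-dimensional space of rational functions which are integrable over $\CC$ and have no poles outside $\Pi$. Equivalently, these have at most simple poles, all in $\Pi$, and are $O(z^{-3})$ at infinity. For $\phi\in\mathcal Q$ set
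\[F_*\phi(w)=\sum_{F(z)=w}\frac{\phi(z)}{F'(z)^2},\qquad\langle\phi,\xi\rangle=\sum_{x\in\Pi}\xi(x)\res_x\phi.\]
The $L^1$ norm of $F_*\phi$ on a disc is at most that of $\phi$ on the preimage of the disc. So $F_*$ maps $\mathcal Q$ to itself and, since a large disc strictly contains its preimage, $F_*$ fixes no non-zero $\phi$. Thus $F_*-1$ is bijective on $\mathcal Q$. Now,
\[\res_yF_*\phi=\sum_{x\in\Pi,\ F(x)=y}\frac{\res_x\phi}{F'(x)}+\sum_{F(\gamma_i)=y}\frac{\phi(\gamma_i)}{F''(\gamma_i)},\]
and so $\langle F_*\phi-\phi,\xi\rangle$ is the sum of the residues of $\phi\dot F/F'$, which is zero. It follows that $\xi$ is orthogonal to all of $\mathcal Q$, which means that $\xi(z)=az+b$ on $\Pi$ for some $a,b\in\CC$.

Both sides of~\eqref{eq:xi} are now polynomials of degree at most $d$. They agree on $\Pi$ and at the $\gamma_i$, hence at $d+1$ or more points, and hence everywhere. The coefficient of $z^d$ gives $a=0$. Evaluating at $0$ then gives $b(1-F'(0))=0$, and $F'(0)\neq 1$ by Lemma~\ref{lem:F}\eqref{it:disc}. So $\dot F=0$.
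\end{proof}

\section{Tubes in parameter space}

We now construct the cells that force ramification.

\begin{proposition}\label{prop:tubes}
There are a number $\rho>1$, integers $n_0$ and $j_0$, a finite set $\mathcal K\subseteq p^\QQ$ of numbers greater than $1$, and a cell $U$ of radius $\rho$, with the following property. For each $1\leq i\leq N$ and $j>j_0$ there are two cells $T_{i,j}^+$ and $T_{i,j}^-$, of radius $\rho$ and level $j+j_0$, such that the following hold.
\begin{enumerate}
\item\label{it:dist} For some $\kappa\in\mathcal K$ and some integer $e$ with $j-j_0\leq e\leq j+1$, we have
\[|g_c^{n_0}(c_i)-g_{c'}^{n_0}(c'_i)|=|\mu|\,\kappa^{-1/(p^e-1)}\quad\text{for all }c\in T_{i,j}^+,\ c'\in T_{i,j}^-.\]
\item\label{it:meet} For each $i$, let $T_i$ be any one of the cells $T_{i,j}^\pm$. Then every closed subvariety of $\Aff^N$ of pure positive dimension which meets $U$ also meets $T_1\cup\cdots\cup T_N$.
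\end{enumerate}
\end{proposition}

We begin with some estimates which are uniform in the number of iterations. Fix $R_1\in p^\QQ$ with $R<R_1<R^p$, and let $\rho=|\mu|R_1$. Since $|\mu|=R^{-q/N}$, we have $\rho>1$. By Lemma~\ref{lem:F}\eqref{it:size}, condition (C2) holds for all $c$ near $c^0$. By Lemma~\ref{lem:F}\eqref{it:beta}, for every $t\geq 0$ the map
\[\Psi_t(u)=F^t(\beta+\lambda^{-t}u)\]
is an isometric automorphism of $\DD(0,R_1)$. For $c$ near $c^0$ we have
\begin{equation}\label{eq:Psi}F_c^t(\beta(c)+\lambda^{-t}u)=\Psi_t(u)+O(|c-c^0|),\end{equation}
uniformly in $t$ and in $|u|\leq R_1$. To see this, let $h_c(x)=F_c(\beta(c)+x)-\beta(c)$, so that $|h_c(x)-h_{c^0}(x)|\leq C_3|c-c^0||x|$ on $\DD(0,R_1)$ for some $C_3$. If $C_3|c-c^0|<1$, then induction and the ultrametric inequality give $|h_c^t(x)-h_{c^0}^t(x)|\leq C_3|c-c^0||\lambda^tx|$ as long as $|\lambda^tx|\leq R_1$.

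For $1\leq r<R$, the polynomial $F$ maps $\DD(0,r)$ onto $\DD(0,r^p)$. So we may fix an $m'$, and points $b_i$ with $F^{m'}(b_i)=\gamma_i$ and $1<|b_i|<\min_l|\gamma_l|$. Since $\gamma_i\notin\Pi$ we have $(F^{m'})'(b_i)\neq 0$, so $b_i$ continues analytically to a solution $b_i(c)$ of $F_c^{m'}(z)=c_i/\mu$. This is a simple critical point of $F_c^{m+m'}$, and so by~\eqref{eq:ell} there is an $\alpha_i\neq 0$ with
\begin{equation}\label{eq:quad}F_c^{m+m'}(b_i(c)+y)-\beta(c)=\ell_i(c)+\alpha_iy^2+O\left(|c-c^0|^2+|c-c^0||y|^2+|y|^3\right).\end{equation}

Next, fix positive integers $k_1$ and $k_2$ such that
\[\delta:=R_1|\lambda|^{-k_1}<1\qquad\text{and}\qquad R_2:=R_1|\lambda|^{k_2}>R_1^{N+1}\delta^{-N}.\]
Let $k$ be a large integer, and let $\tau=|\lambda|^{-k/2}$. Until the end of this section, implied constants may depend on the earlier choices, but not on $k$, $j$, or $c$. We take $k$ so large that $|\lambda^k\alpha_i|>R$ for all $i$, and that every term written below as $O(\tau)$ or $O(\tau^2)$ is smaller than $\delta$ and small enough for the estimates above to apply. The integer $j_0$ will be chosen after $k$.

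Let $\Lambda$ be the inverse of $\Psi_k$. The role of~\eqref{eq:model} is played by the function
\[G_{i,j}(z)=\Lambda(z)+\lambda^k\alpha_i\left(F^j(z)-b_i\right)^2\quad\text{on}\quad\DD_{i,j}=\DD\left(0,|b_i|^{1/p^j}\right).\]
Note that $|\Lambda(z)|=|z-\beta|=R$ on this disc.

\begin{lemma}\label{lem:zeros}
There are an integer $t_0$ and a finite set $\mathcal K\subseteq p^\QQ$ of numbers greater than $1$ such that the following holds for all $i$ and all large $j$. The function $G_{i,j}$ has two zeros $a^+,a^-\in\DD_{i,j}$ with
\[|a^+-a^-|=\kappa^{-1/(p^e-1)}>\delta,\]
where $\kappa\in\mathcal K$ and $j-t_0\leq e\leq j+1$, and it maps each disc $\DD(a^\pm,\delta)$ isomorphically onto $\DD(0,\delta)$.
\end{lemma}

\begin{proof}
We drop the subscripts from $G_{i,j}$, $\alpha_i$, and $b_i$. Since $F^j$ maps $\DD_{i,j}$ onto $\DD(0,|b|)$, the function $G-\Lambda$ has a zero on $\DD_{i,j}$, and has supremum norm $|\lambda^k\alpha b^2|>R$ there. So $G$ also has a zero. Let $a$ be any zero of $G$, and note that $|F^j(a)-b|=\upsilon$, where $\upsilon^2=R/|\lambda^k\alpha|$.

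For $r\leq 1$, write $\|\cdot\|_r$ for the supremum norm on $\DD(a,r)$. Applying Lemma~\ref{lem:F}\eqref{it:disc} along the orbit of $a$ gives
\[\varrho(r):=\|F^j-F^j(a)\|_r=\max_{0\leq t\leq j}\nu^tr^{p^{j-t}}.\]
We have $G=\Lambda-\Lambda(a)+H$, where $\|\Lambda-\Lambda(a)\|_r=r$ and
\[H=\lambda^k\alpha\left(F^j-F^j(a)\right)\left(F^j-F^j(a)+2(F^j(a)-b)\right).\]
Thus $\|H\|_r=|\lambda^k\alpha|\varrho(r)\max\{\varrho(r),|2|\upsilon\}$ is the largest of the monomials $\kappa r^n$ with
\begin{equation}\label{eq:monomials}(\kappa,n)=\left(|\lambda^k\alpha|\nu^{2t},\,2p^{j-t}\right)\quad\text{or}\quad(\kappa,n)=\left(|2\lambda^k\alpha|\upsilon\nu^t,\,p^{j-t}\right),\end{equation}
for $0\leq t\leq j$. The coefficients $\kappa$ do not depend on $j$, at least one exceeds $1$, and all are less than $1$ once $t$ exceeds some $t_0$. Let $\mathcal K$ be the set of those exceeding $1$, for all $i$.

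Suppose that $j>t_0$, and let $r_j<1$ be the least value of $\kappa^{-1/(n-1)}$ over the pairs in~\eqref{eq:monomials} with $\kappa>1$. Then $\|H\|_r<r$ for $r<r_j$, while $\|H\|_r>r$ for $r_j<r\leq 1$. Consequently $\|G\|_r=r$ for $r<r_j$, and $\|G\|_r>r$ for $r_j<r\leq 1$. By the theory of the Newton polygon, $G$ is an isometry on $\DD(a,r)$ for each $r<r_j$, and has a zero at distance exactly $r_j$ from $a$. The number $r_j$ does not depend on the choice of $a$, and tends to $1$ as $j\to\infty$, so eventually $r_j>\delta$.

It remains to check that the exponent $n$ defining $r_j$ is a power of $p$. This is clear if $p=2$. If $p$ is odd, then $|\lambda^k\alpha|\varrho(r_j)^2\leq\|H\|_{r_j}=r_j<R$ gives $\varrho(r_j)<\upsilon=|2|\upsilon$, so the largest monomial at $r_j$ is of the second kind in~\eqref{eq:monomials}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tubes}]
By Lemma~\ref{lem:trans}, the functions $u_i=\lambda^k\ell_i(c)$ are affine coordinates on $\CC_p^N$. Define
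\[\Omega=\{|u|\leq R_2\},\qquad U=\{|u|\leq R_1\},\qquad T_{i,j}^\pm=\{c\in\Omega:|u_i-\Lambda(a^\pm)|\leq\delta\},\]
where $a^\pm$ are the zeros of $G_{i,j}$ from Lemma~\ref{lem:zeros}. On $\Omega$ we have $|c-c^0|=O(\tau^2)$, so (C2) holds there. By~\eqref{eq:ell} and~\eqref{eq:Psi}, for $c\in\Omega$ and $t\leq k$ we have
\begin{equation}\label{eq:coords}F_c^{m+t}(c_l/\mu)=\Psi_t(\lambda^{t-k}u_l)+O(\tau^2)\quad\text{whenever }|\lambda^{t-k}u_l|\leq R_1.\end{equation}
Recall that $g_c^n(c_l)=\mu F_c^n(c_l/\mu)$. Taking $t=k$ and applying the last part of Lemma~\ref{lem:affinoid} shows that $U$ is a cell of radius $\rho$.

Now let $c\in T_{i,j}^\pm$, and let $z=\Psi_k(u_i)\in\DD(a^\pm,\delta)$. By~\eqref{eq:coords},
\[F_c^{m+k}(c_i/\mu)=z+O(\tau^2)\in\DD(a^\pm,\delta).\]
This proves~\eqref{it:dist} with $n_0=m+k$, provided that $j_0\geq t_0$ is large enough for Lemma~\ref{lem:zeros} to apply to all $j>j_0$.

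To see that $T_{i,j}^\pm$ is a cell, we follow this orbit further. On $\DD(0,|b_i|)$ we have $F_c=F+O(\tau^2)$, and by Lemma~\ref{lem:F}\eqref{it:disc} the map $F$ does not increase distances of at most $1$ there. Errors therefore do not accumulate over the next $j$ iterations, and
\[F_c^{m+k+j}(c_i/\mu)=b_i(c)+y,\quad\text{where}\quad y=F^j(z)-b_i+O(\tau^2).\]
Since $|G_{i,j}(z)|\leq\delta<|\Lambda(z)|=R$, we have $F^j(z)-b_i=O(\tau)$. As $u_i=\Lambda(z)$, it follows from~\eqref{eq:quad} that
\[\lambda^k\left(F_c^{m+m'}(b_i(c)+y)-\beta(c)\right)=u_i+\lambda^k\alpha_iy^2+O(\tau)=G_{i,j}(z)+O(\tau).\]
Applying~\eqref{eq:Psi} with $t=k+k_1$, we find for $n_i=j+2m+m'+2k+k_1$ that
\[F_c^{n_i}(c_i/\mu)=\Psi_{k+k_1}\left(\lambda^{k_1}G_{i,j}(\Psi_k(u_i))\right)+O(\tau).\]
By Lemma~\ref{lem:zeros}, the main term is an isomorphism from the disc $|u_i-\Lambda(a^\pm)|\leq\delta$ to $\DD(0,R_1)$. For $l\neq i$ we take $n_l=m+k-k_2$, and then the main term of~\eqref{eq:coords} is an isomorphism from the disc $|u_l|\leq R_2$ to $\DD(0,R_1)$. By Lemma~\ref{lem:affinoid}, $T_{i,j}^\pm$ is a cell of radius $\rho$, and it has level $j+j_0$ if $j_0$ is large enough.

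For~\eqref{it:meet}, write $T_i=\{c\in\Omega:|u_i-v_i|\leq\delta\}$, where $|v_i|=R$. Suppose that $V$ has pure positive dimension, meets $U$, and misses every $T_i$. Then $\phi=\prod_i(u_i-v_i)^{-1}$ is analytic on the affinoid $W=V\cap\Omega$. Evaluating at a point of $U$ shows that its supremum norm satisfies $\|\phi\|\geq R_1^{-N}$. On the other hand, $|u_i-v_i|>\delta$ and $|u_i/(u_i-v_i)|\leq R_1/\delta$ on $W$, so for every $i$
\[\|u_i\phi\|\leq R_1\delta^{-N}<R_2\|\phi\|.\]
Scale $\phi$ to have norm $1$. Its reduction is non-zero on a non-empty open subset of $\widetilde W$, and the last inequality says that this subset lies over the origin of $\widetilde\Omega=\Aff^N$. This is impossible, since by Lemma~\ref{lem:affinoid} the variety $\widetilde W$ has pure positive dimension and is finite over $\widetilde\Omega$.
\end{proof}

\section{Galois orbits of PCF points}

Fix the data supplied by Proposition~\ref{prop:tubes}. The heart of the argument is that one conjugate in $U$ is enough to force conjugates into many tubes.

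\begin{lemma}\label{lem:visit}
There is an $\varepsilon_1>0$ with the following property. Let $c$ be a PCF point with a conjugate in $U$, and suppose that $D=[\QQ(c):\QQ]$ is sufficiently large. Then there is an $i$ such that both $T_{i,j}^+$ and $T_{i,j}^-$ contain conjugates of $c$ for every $j_0<j\leq\varepsilon_1\log D$.
\end{lemma}

Before proving this, we derive the two theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:ram} assuming Lemma~\ref{lem:visit}]
Proposition~\ref{prop:runge}, applied with $V=\Aff^N$ and $T=U$, gives a non-zero $Q\in\QQ[c]$ such that every PCF point with $Q(c)\neq 0$ has a conjugate in $U$. Let $c$ be such a point, of large degree $D_c$, and let $L_c$ be the Galois closure of $\QQ(c)$.

By Lemma~\ref{lem:visit} and Proposition~\ref{prop:tubes}\eqref{it:dist}, for each $j_0<j\leq\varepsilon_1\log D_c$ the group $|L_c^\times|$ contains a number $|\mu|\kappa_j^{-1/(p^{e_j}-1)}$, with $\kappa_j\in\mathcal K$ and $j-j_0\leq e_j\leq j+1$. Let $C_4$ be the product of the denominator of $\log_p|\mu|$ and the numerators of the positive rational numbers $\log_p\kappa$, for $\kappa\in\mathcal K$. Then each $p^{e_j}-1$ divides $C_4$ times the ramification index of $p$ in $L_c$, and hence divides $C_4$ times the tame index. There are $\gg\log D_c$ distinct values among the $e_j$, so by Lemma~\ref{lem:lcm} the logarithm of the tame index is $\gg(\log D_c)^2$.

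It remains to change normal forms. If $\alpha^{d-1}=d$ and $\bar c$ is the mean of the $c_i$, then
\begin{equation}\label{eq:normal}f(z)=\alpha^{-1}\left(g_c(\alpha z+\bar c)-\bar c\right)\end{equation}
is monic and centred. For each of the $d-1$ values of $\alpha$, this defines a morphism $\Aff^N\to\Aff^N$. Let $Z$ be a hypersurface over $\QQ$ containing the images of $\{Q=0\}$ under all of them.

Every monic centred $f$ has the form~\eqref{eq:normal}, with $c_i=\alpha(\zeta_i-\zeta_0)$, where $\zeta_0$ is a fixed point of $f$ and $\zeta_1,\ldots,\zeta_N$ are its critical points. If $f\notin Z$ is PCF and $D=[\QQ(f):\QQ]$, then $c$ is a PCF point with $Q(c)\neq 0$, and
\[D_c\geq D/(d-1),\qquad[\QQ(f,c):\QQ(f)]\leq d\cdot d!.\]
Let $L_f$ be the Galois closure of $\QQ(f)$. Then $L_fL_c$ is a compositum of extensions of $L_f$ of degree at most $d\cdot d!$, so the exponent of $\Gal(L_fL_c/L_f)$ is bounded in terms of $d$. Tame inertia groups are cyclic, so the tame index of $p$ in $L_c$ exceeds that in $L_f$ by at most a bounded factor. This proves the required bound once $D$ is large, and by~\cite{Ingram} only finitely many $f$ have $D$ below any given bound.
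\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be as in Theorem~\ref{thm:ram}, let $f\notin Z$ be PCF, and let $G=\Gal(L_f/\QQ)$, a transitive permutation group of degree $D=[\QQ(f):\QQ]$. The tame index of $p$ is the order of a cyclic subquotient of $G$, and so divides the exponent of $G$. If $G$ has no subquotient isomorphic to $A_m$, then Theorem~\ref{thm:ram} and Lemma~\ref{lem:group} give
\[D^{\varepsilon\log D}\leq D^{b(m)},\]
with finitely many exceptions. This bounds $D$, so for each $m$ there are only finitely many such $f$.

Now let $K$ be a number field, which we may enlarge to be Galois over $\QQ$. Then $\Ksolv$ is also Galois over $\QQ$. If $f$ has coefficients in $\Ksolv$, then $G$ has a solvable normal subgroup of index at most $[K:\QQ]$, and so has no subquotient isomorphic to $A_m$ for $m=[K:\QQ]+4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:visit}]
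Let $C$ be the constant from Proposition~\ref{prop:runge}, and set
\[\varepsilon_1=\frac{1}{2(C+1)^N\log d},\qquad\Delta_0=d^{\,j_0+\varepsilon_1\log D},\qquad\Delta_{t+1}=\Delta_t^{C+1}.\]
Suppose that the conclusion fails. Then for every $i$ there is a cell $T_i=T_{i,j}^\pm$, with $j\leq\varepsilon_1\log D$ depending on $i$, which contains no conjugate of $c$. Each $T_i$ has a level $n$ with $d^n\leq\Delta_0$.

For $0\leq t\leq N$ we construct a variety $V_t$ containing $c$, defined and irreducible over $\QQ$, of dimension $N-t$ and degree at most $\Delta_t$. We start with $V_0=\Aff^N$. Given $V_t$ with $t<N$, note that $V_t$ contains every conjugate of $c$, and so meets $U$. By Proposition~\ref{prop:tubes}\eqref{it:meet}, it meets some $T_i$. Proposition~\ref{prop:runge} then gives a polynomial over $\QQ$ of degree at most $\Delta_t^C$ which vanishes at $c$, but not on $V_t$. Let $V_{t+1}$ be a component over $\QQ$, containing $c$, of its zero locus in $V_t$. By B\'ezout's theorem, $V_{t+1}$ has degree at most $\Delta_{t+1}$.

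In the end $V_N$ is the Galois orbit of $c$, and so
\[D\leq\Delta_N=d^{\,j_0(C+1)^N}D^{1/2},\]
which is false for large $D$.
\end{proof}

\end{document}
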